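\documentclass[runningheads]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}

\title{Recognizing Confluent Graphs Is in NP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A confluent drawing represents a graph by a crossing-free system of smooth tracks. Two vertices are adjacent exactly if the tracks contain a smooth curve between them that does not meet itself. The model dates from 2003, but to our knowledge it was not known whether the existence of such a drawing is decidable. Hui, Pelsmajer, Schaefer and \v{S}tefankovi\v{c} proved membership in \NP\ for \emph{strongly} confluent graphs, where curves may meet themselves, and left the original model open. We characterize confluent graphs by a kind of planar support in which only some junctions have limited capacity. We prove that (i)~every confluent graph has a confluent drawing of polynomial size, (ii)~recognizing confluent graphs is in \NP, and (iii)~some confluent graphs are not strongly confluent.
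\end{abstract}

\section{Introduction}

Dense graphs, such as the call graphs of large programs, are hard to read when every edge is a separate curve. Dickerson, Eppstein, Goodrich and Meng~\cite{degm} proposed to let edges merge and separate like railway tracks. In their \emph{confluent drawings}, two vertices are adjacent if a train can travel between them without reversing and without passing any point twice. Many non-planar graphs can be drawn in this way without crossings.

The basic algorithmic problem is to decide whether a given graph has such a drawing. Exhaustive search does not obviously solve it, since the definition puts no limit on the number of junctions. Simplifying a large drawing is also delicate. A missing edge may be missing only because every smooth route between its endpoints passes some junction twice. Rerouting tracks can therefore create edges as well as destroy them. Hui et al.~\cite{hpss} avoided this difficulty by allowing routes to meet themselves. They showed that the resulting \emph{strongly confluent} graphs can be recognized in \NP, and left the corresponding problem for confluent graphs open.

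We prove that a confluent graph with $n$ vertices and $m$ edges has a confluent drawing of size $O(n+m^4n^4)$. Hence recognition is decidable and belongs to \NP. We also show that the two classes differ, so the result of Hui et al.\ does not cover the original problem. We do not determine whether recognition is \NP-hard.

Our approach resembles the work of Athenst\"adt, Hartmann and N\"ollenburg~\cite{ahn} on drawing two partitions by overlapping regions. They contract an arbitrarily complicated drawing to a \emph{planar support}, a planar graph that keeps the required connections, and recover a drawing by inflating the support. The support then serves as an \NP-certificate. Their supports live on the given ground set and are automatically small. Ours need additional nodes, and they must also preserve the \emph{absence} of connections. We use matching theory to bound the number of junctions that are responsible for the latter.

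\subsection{Related Work}

Dickerson et al.~\cite{degm} gave families of confluent and of non-confluent graphs. The complexity of recognition is stated as open in~\cite{egm,hpss}. Those two papers characterize the graphs that have tree-like track systems. Eppstein et al.~\cite{ehlnsv} studied \emph{strict} confluent drawings, in which each edge must have a unique route, and proved that recognizing their graphs is \NP-complete. The closest earlier result is that of Hui et al.~\cite{hpss} for strongly confluent graphs. They also proved that these graphs are confluent. Theorem~\ref{thm:support} extends that inclusion.

String graphs show that a polynomial size bound is not to be taken for granted in problems about curves. Some of them require exponentially many crossings~\cite{km}, and their membership in \NP\ rests on compressed certificates~\cite{sss}.

Several ingredients of our proofs are known from other settings. The relation between paths in signed networks and alternating paths is classical, see~\cite{gk}, and blossom contraction is due to Edmonds~\cite{edm}. Lifting the capacity of inessential vertices is an idea from the cut sparsifiers of Kratsch and Wahlstr\"om~\cite{kw}. Bounding a union of paths by the number of places where two of them branch is standard for distance preservers~\cite{ce}. Subdivided frames that force curves to meet go back to Sinden~\cite{sin} and are also used in~\cite{ahn,ehlnsv}.

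\subsection{Preliminaries}

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices and $m$ edges.

A \emph{network} is a finite plane multigraph, possibly with loops, whose nodes are \emph{terminals} or \emph{junctions}. Each edge has two ends, and each end at a junction has a sign, $+$ or $-$. A walk is \emph{smooth} if all its inner nodes are junctions and it always enters and leaves a junction through ends of opposite signs. For a closed smooth walk we require this at the starting node too. A \emph{path} is a walk without repeated nodes. Exchanging the two signs at a junction does not change the smooth walks.

A smooth walk makes the \emph{passage} $(x,\sigma)$ when it traverses the junction $x$ and leaves through an end of sign $\sigma$. The reversed walk makes the \emph{opposite} passage $(x,-\sigma)$. If two smooth walks make the same passage, we can \emph{splice} them: following the first up to this passage and the second afterwards gives a smooth walk.

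A junction is \emph{bimodal} if its ends of each sign are consecutive in the cyclic order around it. Such a junction is a point where tracks meet with a common tangent, and the signs name the two tangent directions. Some authors allow only switches of degree three. This makes no difference, since a bimodal junction can be replaced by two binary trees of switches joined by a central track that every traversal uses.

A graph is \emph{factor-critical} if deleting any one of its vertices leaves a graph with a perfect matching. Such a graph has odd order. We use two classical results.
\begin{itemize}
\item \emph{Gallai--Edmonds}~\cite[Theorem~2.2.3]{die}. If a graph $H$ has no perfect matching, then there is a vertex set $A$ such that $H-A$ has more than $|A|$ components and all of them are factor-critical. Parallel edges do not affect this statement.
\item \emph{Hanani--Tutte}~\cite{tut}. A graph is planar if it has a drawing in which any two independent edges cross an even number of times.
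\end{itemize}

\section{The Main Classes of Confluence}

We give two characterizations of confluent graphs and then compare them with strongly confluent graphs.

\subsection{Confluence}

\begin{definition}[Confluence]
A \emph{confluent drawing} of $G$ is a network with terminal set $V$ and only bimodal junctions, in which two distinct terminals are joined by a smooth path if and only if they are adjacent in $G$. The graph $G$ is \emph{confluent} if it has such a drawing.
\end{definition}

Our first characterization makes it possible to check a drawing efficiently. Let $H$ be a loopless planar multigraph with $V\subseteq V(H)$, and let $M$ be a perfect matching of $H-V$. For distinct $u,v\in V$ put
\[
H_{uv}=H-(V\setminus\{u,v\}).
\]
We call $(H,M)$ a \emph{matching model} of $G$ if $H_{uv}$ has a perfect matching exactly when $uv\in E$. A walk in $H$ is \emph{alternating} if its edges are alternately outside and inside $M$. No vertex of $V$ can be an inner vertex of such a walk.

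\begin{theorem}\label{thm:model}
A graph is confluent if and only if it has a matching model. Drawings and models can be converted into each other with a constant-factor change in size.
\end{theorem}

\begin{proof}
Split each bimodal junction $x$ into vertices $x^+$ and $x^-$, which receive the ends of the respective sign, and join them by a new edge. The result is planar, and the new edges form a perfect matching $M$ of the non-terminal vertices. Delete all loops, which lie on no path. Conversely, contracting $M$ in a plane embedding of $H$ gives bimodal junctions.

Under this correspondence, a passage is a traversal of an edge of $M$. Smooth walks between terminals are alternating walks, and smooth paths are alternating paths. If $Q$ is an alternating $u$--$v$ path, then $M\mathbin{\triangle}E(Q)$ is a perfect matching of $H_{uv}$. If $M'$ is a perfect matching of $H_{uv}$, then the component of $u$ in $M\mathbin{\triangle}M'$ is an alternating $u$--$v$ path. \qed
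\end{proof}

\subsection{Track Supports}

We now allow junctions that may be used repeatedly and need not be bimodal.

\begin{definition}[Track Support]
Consider a network with terminal set $V$ in which each junction is declared \emph{narrow} or \emph{wide}, and all narrow junctions are bimodal. A walk is \emph{admissible} if it is smooth and visits each narrow junction at most once. The network is a \emph{track support} of $G$ if two distinct terminals are joined by an admissible walk exactly when they are adjacent in $G$.
\end{definition}

The next theorem is our counterpart of the support characterization in~\cite{ahn}.

\begin{theorem}\label{thm:support}
A graph is confluent if and only if it has a track support. A track support with $s$ edges yields a confluent drawing with at most $14s$ edges.
\end{theorem}

\begin{proof}
A confluent drawing is a track support in which all junctions are narrow.

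For the converse we inflate a given support. Delete isolated junctions and replace each edge by two parallel \emph{lanes} with the same signs. Narrow junctions stay bimodal. Let $x$ be a wide junction, and let $e_1,\dots,e_d$ be the lane ends at $x$ in cyclic order. Replace $x$ by a \emph{ring} consisting of two concentric directed cycles, an outer cycle $o_1\dots o_d$ and an inner cycle $c_1\dots c_d$, together with the spokes $o_ic_i$. Attach $e_i$ to $o_i$.

If $e_i$ has sign $-$, regard it as entering $o_i$ and direct the spoke from $o_i$ to $c_i$. If it has sign $+$, regard it as leaving $o_i$ and direct the spoke from $c_i$ to $o_i$. At every node of the ring, entering ends get the sign $-$ and leaving ends get the sign $+$. Each $c_i$ has degree three. Each $o_i$ has degree four, and ends that are opposite in its cyclic order have different signs. Thus all junctions are bimodal. Each original edge accounts for two lanes and at most twelve ring edges.

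Inside a ring, a smooth walk follows all edges forwards or all edges backwards. It therefore enters and leaves the ring through lane ends of opposite signs. Hence every smooth path between terminals projects to an admissible walk in the support, and no adjacency is created.

Now let $uv\in E$, and let $W$ be a shortest admissible $u$--$v$ walk. It does not repeat a passage, since the part between the repetitions could be removed. So $W$ traverses each junction at most twice. Each traversal of a junction uses one end of each sign, so $W$ also uses each edge at most twice. Assign different lanes to different uses of an edge.

At a wide junction traversed $j\in\{1,2\}$ times, the chosen lanes have $j$ negative and $j$ positive ends. We join the negative to the positive ends by $j$ disjoint directed paths in the ring. For $j=1$ we use the outer cycle. For $j=2$, some negative end is directly followed by a positive end in the cyclic order of the four ends. We join these two along the outer cycle, and the other two through their spokes and the inner cycle.

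This pairing may differ from the one made by $W$. However, in the union of the chosen lanes and ring paths, each junction has either no ends or one end of each sign. The terminals $u$ and $v$ have degree one, and all other terminals have degree zero. The component of $u$ is therefore a smooth path to $v$. \qed
\end{proof}

\subsection{Strong Confluence and the Hierarchy of Classes}

\begin{definition}[Strong Confluence~\cite{hpss}]
The graph $G$ is \emph{strongly confluent} if there is a network with terminal set $V$ and only bimodal junctions, in which two distinct terminals are joined by a smooth walk if and only if they are adjacent in $G$.
\end{definition}

Such a network is a track support without narrow junctions, so strongly confluent graphs are confluent. The inclusion is proper.

\begin{theorem}\label{thm:sep}
There is a confluent graph that is not strongly confluent.
\end{theorem}

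\begin{proof}
The \emph{core} of our graph $G$ has the vertices $a,b,p_1,p_2,p_3,p_4$, which we order cyclically as listed. All pairs of core vertices are adjacent except
\[
ab,\qquad p_1p_3,\qquad p_2p_3,\qquad p_2p_4 .
\]
Take a wheel with six rim vertices and subdivide each of its edges once. Join the six original rim vertices to the six core vertices, in cyclic order, by a matching. All edges outside the core are \emph{frame edges}. A cycle through a frame edge has length at least five.

We first draw $G$. Take a directed cycle of junctions $z,x_1,x_2,x_3,x_4$. On its outside, attach $a$ and $b$ to $z$, and attach $p_i$ to $x_i$. At $x_i$, the entering cycle edge has sign $-$ and the leaving one has sign $+$. The edge to $p_i$ has sign $-$ for odd $i$ and $+$ for even $i$. At $z$, both cycle edges have sign $+$, and the edges to $a$ and $b$ have sign $-$. All junctions are bimodal.

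For $i<j$, a smooth path joins $p_i$ and $p_j$ exactly if $i$ is odd and $j$ is even. Every $p_i$ reaches $a$ and $b$. A smooth walk from $a$ to $b$ must visit $z$ twice. So this is a confluent drawing of the core, and the frame can be drawn around it without junctions.

Now suppose that a network shows $G$ to be strongly confluent. If walks for two independent edges of $G$ share a junction, then splicing shows that both edges lie on a 4-cycle. Hence a walk for a frame edge is disjoint from every walk for an edge independent of it. This has the following consequence.

\smallskip\noindent
$(*)$ \emph{Let $v_1,v_2,v_3,v_4$ be core vertices in cyclic order. Let $X$ and $Y$ be connected subgraphs of the network with $v_1,v_3\in X$ and $v_2,v_4\in Y$. Suppose that every node of $X$ lies on a smooth walk for a core edge avoiding $v_2,v_4$, and every node of $Y$ lies on a smooth walk for a core edge avoiding $v_1,v_3$. Then $X$ and $Y$ meet.}

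\smallskip
To see this, consider the subdivided wheel together with the matching edges at $v_1,\dots,v_4$ and two edges $v_1v_3$ and $v_2v_4$. This graph has a $K_5$ minor. Draw its frame edges along their walks, $v_1v_3$ along $X$, and $v_2v_4$ along $Y$, and perturb the curves slightly into general position. If $X$ and $Y$ were disjoint, no two independent edges would cross. This contradicts the Hanani--Tutte theorem and proves~$(*)$.

Let $W$ be a shortest smooth walk from $p_1$ to $p_4$. Its passages $w_1,\dots,w_k$ are distinct. Let $S$ be a smooth walk from $a$ to $p_2$, and let $T$ be one from $b$ to $p_3$. By~$(*)$, both meet $W$. Let the last visit of $S$ to $W$ be at the junction of $w_j$, and let the last visit of $T$ to $W$ be at the junction of $w_i$. Let $S'$ and $T'$ be the parts of $S$ and $T$ strictly after these visits.

At its last visit, $S$ makes the passage $w_j$, since otherwise splicing would join $p_4$ to $p_2$. Similarly $T$ makes the passage opposite to $w_i$, since otherwise splicing would join $p_1$ to $p_3$. If $j\le i$, we could follow $S$ to $w_j$, then $W$ to $w_i$, and then $T$ backwards, joining $a$ to $b$. Therefore $i<j$.

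Let $X$ consist of $W$ up to $w_i$ and the remainder of $T$. Let $Y$ consist of $W$ from $w_j$ on and the remainder of $S$. The nodes of $X$ lie on smooth walks from $b$ to $p_1$ or $p_3$. The nodes of $Y$ lie on smooth walks from $a$ to $p_2$ or $p_4$. By~$(*)$, $X$ and $Y$ meet. Since $S'$ and $T'$ avoid $W$, there are two cases.

Suppose first that $S'$ and $T'$ share a junction. If they make the same passage there, then following $W$, $S$ and $T$ in turn joins $p_1$ to $p_3$. If they make opposite passages, then following $S$ backwards and then $T$ joins $p_2$ to $p_3$.

Otherwise two passages $w_{i'}$ and $w_{j'}$ with $i'\le i<j\le j'$ are at the same junction. They are distinct, hence opposite. Follow $W$ to position $i'$, continue along the reversal of $W$ from position $j'$ down to position $i$, and then follow $T$. This joins $p_1$ to $p_3$. In every case a smooth walk joins two non-adjacent vertices, a contradiction. \qed
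\end{proof}

\section{Complexity of Deciding Confluence}

This section contains our main result.

\begin{theorem}\label{thm:main}
Every confluent graph with $n$ vertices and $m$ edges has a confluent drawing with $O(n+m^4n^4)$ nodes and edges. Deciding whether a graph is confluent is in \NP.
\end{theorem}

By Theorem~\ref{thm:sep}, the restriction to paths cannot simply be dropped. Our first lemma shows that it is needed at only polynomially many junctions. The second lemma shrinks the rest of the support, where walks can be spliced freely.

\begin{lemma}\label{lem:narrow}
Every confluent graph has a track support with at most $m\binom n2$ narrow junctions.
\end{lemma}

\begin{proof}
Let $(H,M)$ be a matching model of $G$ with the fewest vertices. For each edge of $G$ fix an alternating path between its endpoints, and call it a \emph{witness}.

Consider distinct non-adjacent vertices $u,v\in V$. Apply the Gallai--Edmonds theorem to $H_{uv}$ and let $A$ be the resulting set. The graph $H_{uv}$ has even order and all components of $H_{uv}-A$ are odd. So there are at least $|A|+2$ components. Each of them contains $u$ or $v$, or sends an edge of $M$ to $A$. At most $|A|$ edges of $M$ end in $A$. This forces the following structure.
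\begin{itemize}
\item The vertices $u$ and $v$ lie in two different components, and no edge of $M$ leaves these two.
\item Each other component is left by exactly one edge of $M$. We call such a component a \emph{blossom}, and this edge its \emph{stem}.
\item Every vertex of $A$ is an endpoint of a stem.
\end{itemize}
A blossom contains no terminal. In $H$, each edge leaving it ends in $A$ or at a terminal. Call a blossom \emph{large} if it has more than one vertex. We show that there are at most $m$ large blossoms.

A \emph{visit} of a witness to a blossom is a maximal subpath inside the blossom. The visit is a \emph{turn} if neither the edge before it nor the edge after it is the stem. Each witness has at most one turn in total. Indeed, after a turn it leaves the blossom by an edge outside $M$. It then either ends at a terminal or reaches $A$. From $A$ it must follow a stem into a blossom. This visit is not a turn, and it again ends with an edge outside $M$. The same argument applies to all later visits.

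Next suppose that some large blossom $B$ contains no turn of any witness. Contract $B$ to a single vertex $\beta$, delete the resulting loops, and remove the edges inside $B$ from $M$. The graph stays planar, and $\beta$ is matched by the stem. We claim that we still have a matching model of $G$.

Every visit of a witness to $B$ uses the stem. So each witness visits $B$ at most once and becomes an alternating path after the contraction. Conversely, consider an alternating path between terminals that passes through $\beta$. It uses the stem, whose original endpoint in $B$ we call $r$, and an edge outside $M$, whose original endpoint in $B$ we call $w$. If $w=r$, the path lifts directly to $H$. Otherwise take a perfect matching of $B-w$, which exists because $B$ is factor-critical. The edges of $M$ inside $B$ form a perfect matching of $B-r$. The symmetric difference of the two matchings contains an alternating $r$--$w$ path that starts outside $M$ and ends in $M$. Inserting it lifts our path to $H$.

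This proves the claim, which contradicts the choice of $H$. Hence every large blossom contains a turn, and there are at most $m$ large blossoms for the pair $u,v$.

Now form the network of $(H,M)$ by contracting $M$. Declare a junction narrow if its edge of $M$ is the stem of a large blossom for some non-adjacent pair. Declare all other junctions wide. There are at most $m\binom n2$ narrow junctions, and the witnesses give admissible walks for all edges of $G$.

It remains to exclude an admissible walk between non-adjacent vertices $u$ and $v$. Such a walk would be an alternating walk in $H_{uv}$ that uses each stem of a large blossom at most once. It can leave the component of $u$ only by an edge outside $M$ into $A$. Whenever it enters $A$ by such an edge, it must next follow a stem into a blossom. If this blossom is a single vertex, the following edge is outside $M$ and leads to $A$, because $H$ has no loops. If the blossom is large, its stem cannot be used again, so the walk can again leave only by an edge outside $M$ into $A$. Thus the walk never reaches the component of $v$. \qed
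\end{proof}

\begin{lemma}\label{lem:shrink}
If $G$ has a track support with $z$ narrow junctions, then it has one with $O(n+z+m^2(z+1)^2)$ nodes and edges.
\end{lemma}

\begin{proof}
Call a smooth walk \emph{free} if all junctions that it traverses are wide. We modify the support in three steps. Each step preserves planarity and keeps the narrow junctions bimodal.

\smallskip\noindent\emph{Step 1: Contracting closed walks.}
Suppose that an edge $e=xy$ with $x\ne y$ lies on a closed free walk $C$. After exchanging signs if necessary, $e$ has sign $+$ at $x$ and sign $-$ at $y$. Orient $C$ so that it traverses $e$ from $x$ to $y$. Contract $e$ to one wide junction and keep the signs of all other ends.

Every old admissible walk between terminals gives a new one. Conversely, consider a traversal of the new junction, read from its negative end to its positive end. If both ends come from the same old junction, it needs no change. If it leads from an end at $x$ to an end at $y$, insert $e$. If it leads from an end at $y$ to an end at $x$, insert the rest of $C$. These insertions are smooth and visit no narrow junction. So we still have a track support of $G$. Repeating the contraction, we reach the following property.

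\smallskip\noindent
$(\dagger)$ \emph{Every closed free walk consists of loops at a single junction.}

\smallskip\noindent\emph{Step 2: Shortening reversals.}
Whenever a free walk leaves a wide junction $x$ through an end of sign $\sigma$ and returns to $x$ through an end of sign $\sigma$, add a small loop at $x$ with both ends of sign $\sigma$. One such loop for each $x$ and $\sigma$ suffices. Any use of a new loop can be replaced by the walk that caused it. So no adjacency is created, and $(\dagger)$ still holds.

For each edge of $G$ choose an admissible walk and cut it at its narrow junctions. This gives free walks $P_1,\dots,P_r$ with $r\le m(z+1)$. Each of them joins two distinct nodes, which are terminals or narrow junctions. Replace each $P_i$ by a shortest free walk with the same first and last edge ends. Then $P_i$ traverses each wide junction at most once, or exactly twice with one loop in between. Indeed, the part between two equal passages can be removed, and the part between two opposite passages can be replaced by a loop.

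\smallskip\noindent\emph{Step 3: Merging the walks.}
We turn $P_1,\dots,P_r$, in this order, into free walks $R_1,\dots,R_r$ with the same first and last edge ends, and we mark some junctions.

Scan the passages of $P_i$ in order. Suppose that we reach a passage $p$ at a junction traversed by one of $R_1,\dots,R_{i-1}$. Among these walks and their reversals, choose a walk $R$ that makes the passage $p$. Let $p'$ be the last passage of $P_i$ that $R$ also makes; possibly $p'=p$. Mark the junctions of $p$ and $p'$. If these junctions differ, then $p$ precedes $p'$ on $R$, since otherwise $P_i$ and $R$ would form a closed free walk violating~$(\dagger)$. In that case replace the part of $P_i$ from $p$ to $p'$ by the part of $R$ from $p$ to $p'$. In either case resume the scan after $p'$. The walk obtained at the end is $R_i$.

No walk $R$ is chosen twice during the scan of $P_i$. So this scan marks at most $4(i-1)$ junctions, and at most $2r^2$ junctions are marked in total.

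Delete all edges and wide junctions that lie on none of $R_1,\dots,R_r$. Concatenating these walks gives an admissible walk for each edge of $G$, so we still have a track support.

Let $x$ be an unmarked wide junction, and let $R_i$ be the first walk through it. The copied parts of $R_i$ avoid $x$. Hence $R_i$ traverses $x$ just as $P_i$ does: it arrives by one edge, possibly uses a loop, and leaves by a second edge. Call this subwalk the \emph{transit} of $x$. A later walk meets $x$ only inside copied parts, as otherwise $x$ would be marked. Copied parts begin and end at marked junctions. By induction, every visit to $x$ is therefore the same transit or its reversal.

We can thus delete $x$ and replace its transit by a single edge, keeping the signs at its outer ends. All walks $R_1,\dots,R_r$ survive. No adjacency is created, because the new edge stands for a free walk. After doing this for all unmarked wide junctions, we have at most $n+z+2r^2$ nodes.

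Finally, keep only one edge from each set of edges with the same endpoints and the same signs. Admissible walks may reuse edges, so this changes no adjacency. At most four edges join any two nodes, and each node has at most three loops. By planarity the number of edges is linear in the number of nodes. \qed
\end{proof}

The main theorem follows by contracting a drawing to a small support and inflating that support again.

\begin{proof}[of Theorem~\ref{thm:main}]
Let $G$ be confluent. Lemma~\ref{lem:narrow} gives a track support with $z\le m\binom n2$ narrow junctions. Lemma~\ref{lem:shrink} gives one of size $O(n+m^4n^4)$. Theorem~\ref{thm:support} turns it into a confluent drawing whose size has the same order.

By Theorem~\ref{thm:model}, a graph is therefore confluent if and only if it has a matching model $(H,M)$ of size $O(n+m^4n^4)$. This model is our certificate. We check that $H$ is loopless and planar~\cite{ht} and that $M$ is a perfect matching of $H-V$. For each pair $u,v$ we then test whether $H_{uv}$ has a perfect matching~\cite{edm} and compare the answer with $G$. All of this takes polynomial time. \qed
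\end{proof}

\section{Extensions and Conclusion}

We have characterized confluent graphs by track supports and used these supports to place their recognition in \NP. We have also separated confluence from strong confluence.

A confluent drawing is \emph{outerconfluent} if it lies in a disk with all terminals on the boundary. Our reduction only deletes parts of a drawing, contracts connected parts without terminals, and makes local replacements at edges and junctions. All of this can be done inside the disk with the terminals fixed. In Lemma~\ref{lem:narrow} we then take a smallest model among those drawn in the disk. So Theorem~\ref{thm:main} also holds for outerconfluent graphs. The verifier tests the planarity of $H$ with one extra vertex adjacent to all terminals.

Two questions remain. The first is whether recognizing confluent graphs is \NP-complete or possible in polynomial time. The hardness proof for strict drawings~\cite{ehlnsv} relies on the uniqueness of routes, which general confluent drawings lack. The second is the true worst-case size of a smallest confluent drawing. Our bound treats every non-adjacent pair separately and is unlikely to be tight.

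\end{document}
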